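\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}_{+}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poi}{\mathrm{poi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rem}{\mathrm{Rem}}
\DeclareMathOperator{\per}{per}

\title{Profile Maximum Likelihood Is Optimal for Entropy and\\ Distance to Uniformity at Every Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the profile maximum likelihood (PML) plug-in estimator attains the minimax rate for entropy and for distance to uniformity at every sample size. Given $n$ samples on a domain of size $N$, its root mean squared errors are $O(\frac{N}{n\log N}+\frac{\log N}{\sqrt n})$ and $O(\sqrt{N/(n\log N)})$ respectively. The second bound holds simultaneously for all separable properties defined by a convex $1$-Lipschitz function. Optimality of PML for these two properties was previously known for accuracy $\epsilon\gg n^{-1/3}$, and optimality of the property-dependent pseudo PML for $\epsilon\gg 1/N$. Our analysis needs no sample splitting and no change to the PML objective, and it extends to approximate maximizers.
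\end{abstract}

\section{Introduction}
A property of a discrete distribution is symmetric if relabeling the domain does not change it. Entropy, support size and distance to uniformity are the standard examples. Each has a specially designed estimator that needs the smallest possible number of samples, up to a constant factor.

Acharya, Das, Orlitsky and Suresh \cite{ADOS17} found that one method can replace these designs. It computes the \emph{profile maximum likelihood} (PML) distribution, which makes the observed multiset of frequencies most likely, and evaluates the property there. They proved that this is sample optimal when the accuracy satisfies $\epsilon\gg n^{-1/4}$, and conjectured that it is optimal for all $\epsilon$.\footnote{Here $a\gg b$ means that $a/b$ is at least a fixed positive power of the size parameter.}

Charikar, Shiragur and Sidford \cite{CSS19} confirmed the conjecture for support size. For entropy and distance to uniformity they changed the estimator. Their \emph{pseudo PML} splits the sample, runs PML on a property-dependent part of the domain, and uses empirical frequencies elsewhere. It is optimal for $\epsilon\gg1/N$, where $N$ is the domain size. Han and Shiragur \cite{HS21} then extended the range of PML itself to $\epsilon\gg n^{-1/3}$. Han \cite{Han21} showed that for $\epsilon\ll n^{-1/3}$ PML is suboptimal for some $1$-Lipschitz property, so an argument valid for all properties cannot go further. He left open the tight analysis of PML for specific properties.

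We settle the question for entropy and distance to uniformity: the unmodified PML is optimal at every accuracy. The table lists the ranges in which sample optimality has been proved, with $c>0$ an arbitrary constant.

\begin{center}
\begin{tabular}{lcc}
\toprule
Estimator & Entropy & Distance to uniformity\\
\midrule
PML \cite{ADOS17} & $\epsilon\ge N^{-1/3+c}$ & $\epsilon\ge N^{-1/2+c}$\\
Pseudo PML \cite{CSS19} & $\epsilon\ge N^{-1+c}$ & $\epsilon\ge N^{-1+c}$\\
PML \cite{HS21} & $\epsilon\ge N^{-1/2+c}$ & $\epsilon\ge N^{-1+c}$\\
PML, this paper & all $\epsilon$ & all $\epsilon$\\
\bottomrule
\end{tabular}
\end{center}

The earlier general analyses rest on comparing the likelihood of the PML distribution $q$ with that of the true distribution $p$. We use two other kinds of competitors. First, rescaling the coordinates of $q$ shows that each $q_i$ is the average of the empirical frequencies matched to it. As a result, PML behaves like the empirical estimator wherever the property is locally affine. Second, replacing only those coordinates of $q$ that lie in a window by coordinates of $p$ shows that $q$ fits the data inside that window. The error of this fit depends on the length of the window, and not on $n$. Together, the two facts give PML the benefit of the easy and difficult regions of \cite{CSS19} without any splitting of the domain.

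Our contributions are the following.
\begin{itemize}
\item We show that PML is minimax rate-optimal for entropy and distance to uniformity, with no upper limit on $n$ in terms of $N$.
\item We show that PML estimates all convex $1$-Lipschitz properties simultaneously at the optimal rate for that class. By \cite{Han21}, this is false without convexity.
\item We give a general framework for analyzing PML on a given property. It also applies to $\exp(-N^{1-\alpha})$-approximate PML distributions.
\end{itemize}
These results are statistical, and we give no new algorithm for computing PML. We do not treat support coverage, the fourth property studied in \cite{ADOS17}.

\subsection{Related Work}
We first recall the minimax rates that serve as benchmarks. Error means worst-case root mean squared error.

\medskip\noindent{\bf Entropy:} For $H(p)=-\sum_jp_j\log p_j$ and $n\ge N/\log N$, the minimax error is $\Theta(\frac{N}{n\log N}+\frac{\log N}{\sqrt n})$ \cite[Theorem 1]{WY16}. See also \cite{VV11,JVHW15}.

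\medskip\noindent{\bf Distance to uniformity:} For $U(p)=\sum_j|p_j-1/N|$, the minimax error is $\Theta(\sqrt{N/(n\log N)})$ when $n\ge N/\log N$ and $\log n=O(\log N)$ \cite{JHW18}. See also \cite{VV11}. Our upper and lower bounds remove the condition $\log n=O(\log N)$.

\medskip
PML originates in \cite{OSVZ04}. The truncated PML of Hao and Orlitsky \cite{HO19}, developed independently of pseudo PML, reaches $\epsilon\ge n^{-0.49}$ for entropy. The threshold $n^{-1/3}$ is also attained by local moment matching \cite{HJW18} and by an efficient PML-based estimator \cite{CJSS22}.

A different method, nonparametric maximum likelihood for Poisson mixtures, is applied to symmetric properties in \cite{MY25}. Han, Mart\'inez Le\'on and Qian \cite{HMQ26} recently proved local Hellinger bounds for that estimator by comparing it with local perturbations of itself. Our Lemma~\ref{lem:fit} follows the same principle. Its proof is different, because the PML objective is a permanent and we must control the joint behavior of parameters and counts.

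Several of our tools come from earlier work. Bounding likelihood ratios over a finite family is the core of the competitive analysis in \cite{ADOS17}. Discretizing Poissonized distributions on a square-root scale appears in \cite{ADJOS13,HS21}. The averaging identity for exact PML is the fixed-point equation of the EM algorithm \cite{OSSVZ04}. Lemma~\ref{lem:deconv} plays the role of the polynomial approximations in \cite{WY16,JVHW15,HS21}, and we prove it with a deconvoluting kernel \cite{SC90}. The lower bound uses the moment-matching priors of \cite{CL11}.

\subsection{Organization of the Paper}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:results} states the framework and the theorems. Section~\ref{sec:analysis} proves the general theorem. Section~\ref{sec:appl} applies it to entropy and to distance to uniformity. The appendices contain the lower bound and the proofs of four auxiliary lemmas.

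\section{Preliminaries}\label{sec:prelims}
The domain is $[N]$ with $N\ge2$, and $\Delta_N$ is the set of distributions on it. We observe $n\ge1$ independent samples from $p\in\Delta_N$, and $X_j$ is the number of occurrences of $j$. Logarithms are natural, $\Z=\{0,1,2,\dots\}$, and $0^0=1$. The letter $C$ denotes an absolute constant and $C_\alpha$ a constant depending only on $\alpha$. Both may change from line to line.

\begin{defn}[Profile and PML]
The \emph{profile} $\phi$ of the sample is the multiset of its nonzero counts. Let $\bbP(q,\phi)$ be the probability that $n$ samples from $q$ have profile $\phi$. For $\beta\in(0,1]$, we call $q\in\Delta_N$ a \emph{$\beta$-approximate PML distribution} if $\bbP(q,\phi)\ge\beta\max_{q'\in\Delta_N}\bbP(q',\phi)$. When $\beta=1$ we call it a \emph{PML distribution}.
\end{defn}

As in \cite{CSS19}, the maximum is over distributions on the given domain. Throughout, $q$ is a $\beta$-approximate PML distribution, selected by an arbitrary rule, and
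\[
B=\log(1/\beta),\qquad \theta=np,\qquad \lambda=nq .
\]

Let $\poi_x(y)=e^{-x}x^y/y!$. For real $x,y\ge0$ let $\psi(y,x)=y\log(y/x)-y+x$, with $\psi(0,x)=x$ and $\psi(y,0)=\infty$ for $y>0$. The inequalities $1-1/s\le\log s\le s-1$ at $s=v/u$ give, for $u>0$ and $v\ge0$,
\begin{equation}\label{eq:psi}
(v-u)^2\le\psi(v^2,u^2)\le(v-u)^2(1+2v/u).
\end{equation}
The lower bound also holds for $u=0$.

For $x\in[0,\infty)^N$ define the permanent $\cL(x)=\per(\poi_{x_i}(X_j))_{i,j\in[N]}$. If $q'\in\Delta_N$ and $t\ge0$, then $\cL(tq')$ equals $e^{-t}t^n\,\bbP(q',\phi)$ times a positive factor depending only on $X$. Since $e^{-t}t^n$ is largest at $t=n$, we have $\cL(\lambda)>0$ and
\begin{equation}\label{eq:max}
\cL(x)\le e^{B}\cL(\lambda)\qquad\text{for all }x\in[0,\infty)^N .
\end{equation}
Thus competitors to $\lambda$ need not have total mass $n$.

\begin{defn}[Posterior matching]
Given $X$ and $\lambda$, let $\mu$ be the distribution on permutations of $[N]$ with
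$\mu(\sigma)=\cL(\lambda)^{-1}\prod_i\poi_{\lambda_i}(X_{\sigma(i)})$.
We write $Y_i=X_{\sigma(i)}$ and $m_i=\E_\mu Y_i$, where $\E_\mu$ averages over $\sigma$ with the sample held fixed. Note that $\sum_im_i=n$.
\end{defn}

\section{Main Results}\label{sec:results}
Fix $\alpha\in(0,1/7]$ and set
\[
\kappa=N^{1-\alpha},\qquad M=4\log N,\qquad R=\lceil N^{3/4}\rceil .
\]
We always assume $B\le\kappa$. For exact PML one may take $\alpha=1/7$, and all constants are then absolute. We say that an event holds \emph{with high probability} if it fails with probability at most $C\sqrt N e^{-\kappa}$.

The framework concerns statistics $\sum_jg(X_j)$ in which $g$ is close to an affine function on the scale of the Poisson noise. These statistics appear only in the analysis.

\begin{defn}[Cells and window]
Given a \emph{center} $\rho\ge0$, the \emph{cell} of $x\ge0$ is $c(x)=\lfloor\sqrt x-\rho\rfloor$. The \emph{window} is $\{x\ge 0:|c(x)|\le R\}$. An object indexed by $x$ is \emph{cellwise} if it depends on $x$ only through $c(x)$.
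\end{defn}

\begin{defn}[Locally affine function]\label{def:aff}
A function $g:\Z\to\R$ is \emph{$(\Lambda,V)$-locally affine} if there are a center, cellwise affine functions $\ell_x$ and cellwise weights $w(x)\ge1$ for which the residual $r(x,y)=g(y)-\ell_x(y)$ satisfies the following.
\begin{enumerate}
\item[(A1)] $|r(x,y)|\le\Lambda\big(w(x)\sqrt{1+\psi(y,x)}+\psi(y,x)\big)$ for all $x\ge0$ and $y\in\Z$.
\item[(A2)] $\sum_iw(x_i)^2\le V$ for all $(x_i)\in n\Delta_N$.
\item[(A3)] $\sum_{i:|c(x_i)|>R}\ \sup_{y:\psi(y,x_i)\le M}|r(x_i,y)|\le2\Lambda M\sqrt{V\kappa}$ for all $(x_i)\in n\Delta_N$.
\end{enumerate}
With $a(x)$ denoting the slope of $\ell_x$, the associated \emph{linear terms} are
\[
L_X=\sum_ja(\theta_j)(X_j-\theta_j),\qquad L_\mu=\sum_ia(\lambda_i)(m_i-\lambda_i).
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $g$ be $(\Lambda,V)$-locally affine and let $G(x)=\sum_y\poi_x(y)g(y)$. For every $p\in\Delta_N$, with high probability every $e^{-\kappa}$-approximate PML distribution satisfies
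\[
\Big|\sum_iG(\lambda_i)-\sum_jG(\theta_j)-L_X+L_\mu\Big|\le C\Lambda M\sqrt{V\kappa}.
\]
\end{thm}

The term $L_X$ is a centered sum of $n$ independent variables, and $L_\mu$ vanishes for exact PML. So it remains to find a locally affine $g$ whose transform $G$ approximates the property. This leads to the next two theorems.

\begin{thm}[Entropy]\label{thm:entr}
Let $\log(1/\beta)\le N^{1-\alpha}$. For all $n\ge1$, $N\ge2$ and $p\in\Delta_N$, a $\beta$-approximate PML distribution $q$ satisfies
\[
\Big(\E\,\big(H(q)-H(p)\big)^2\Big)^{1/2}\le C_\alpha\left(\frac{N}{n\log N}+\log N\sqrt{\frac{1+\log(1/\beta)}{n}}\right).
\]
\end{thm}

\begin{thm}[Distance to uniformity and convex properties]\label{thm:dtu}
Let $\log(1/\beta)\le N^{1-\alpha}$, and let $\mathcal F$ be the set of convex $1$-Lipschitz functions on $[0,1]$. For all $n\ge1$, $N\ge2$ and $p\in\Delta_N$, a $\beta$-approximate PML distribution $q$ satisfies
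\[
\E\,\sup_{F\in\mathcal F}\Big(\sum_iF(q_i)-\sum_jF(p_j)\Big)^2\le C_\alpha\,\frac{N}{n\log N}.
\]
In particular, $\E\,(U(q)-U(p))^2\le C_\alpha N/(n\log N)$.
\end{thm}

This rate cannot be improved, even when $n$ is superpolynomial in $N$.

\begin{prop}\label{prop:lower}
If $n\ge N/\log N$, every estimator $\hat U$ has $\sup_{p\in\Delta_N}\E(\hat U-U(p))^2\ge N/(Cn\log N)$.
\end{prop}

We prove this in Appendix~\ref{app:lower}. Combining the three statements with \cite[Theorem 1]{WY16} gives our main conclusion.

\begin{cor}
For every $\epsilon\in(0,1)$, the PML plug-in estimator has root mean squared error at most $\epsilon$ with $O(\frac{N}{\epsilon\log N}+\frac{\log^2N}{\epsilon^2})$ samples for entropy, and with $O(\frac{N}{\epsilon^2\log N})$ samples for distance to uniformity. For both properties and all $n\ge N/\log N$, its risk is within an absolute constant factor of the minimax risk.
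\end{cor}

The pseudo PML theorems of \cite{CSS19} allow $\beta=n^{-\log n}$ for entropy and $\beta=n^{-\sqrt{n\log n/N}}$ for distance to uniformity. For large $N$ and in the accuracy ranges considered there, Theorems~\ref{thm:entr} and~\ref{thm:dtu} give the optimal sample complexity with these same values of $\beta$.

\section{Analysis of the General Framework}\label{sec:analysis}
We start with three auxiliary lemmas, proved in Appendix~\ref{app:analysis}. For vectors $y$ and $x$ put
\[
\Psi(y,x)=\sum_i\psi(y_i,x_i),\qquad \Psi^{>}(y,x)=\sum_i\psi(y_i,x_i)\one\{\psi(y_i,x_i)>M\}.
\]
Call a random vector $Z\in\Z^N$ \emph{$(x,b)$-sub-Poisson} if $\E\prod_iz_i^{Z_i}e^{-x_i(z_i-1)}\le e^b$ for all $z\in[0,\infty)^N$.

\begin{lemma}\label{lem:tail}
If $Z$ is $(x,b)$-sub-Poisson, then
\[
\E\, e^{\Psi(Z,x)/2}\le7^Ne^b,\qquad \E\, e^{\Psi^>(Z,x)/4}\le e^{7+b},\qquad \Psi(\E Z,x)\le b .
\]
\end{lemma}

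A vector of independent Poisson variables with means $x_i$ is $(x,0)$-sub-Poisson. The count vector $X$ is $(\theta,0)$-sub-Poisson, because $(\sum_jp_jz_j)^n\le\exp(\sum_j\theta_j(z_j-1))$. Writing $\Psi_X=\Psi(X,\theta)$, Markov's inequality gives
\begin{equation}\label{eq:tailX}
\bbP(\Psi_X>6N)\le e^{-N},\qquad \E\Psi_X^4\le CN^4,\qquad \bbP\big(\Psi^>(X,\theta)>32\kappa\big)\le e^{-\kappa}.
\end{equation}
Most importantly, $Y$ is $(\lambda,B)$-sub-Poisson under $\mu$, for every sample. Indeed, the expectation in the definition equals $\cL(z_1\lambda_1,\dots,z_N\lambda_N)/\cL(\lambda)$, and \eqref{eq:max} applies. By Jensen's inequality and \eqref{eq:psi},
\begin{equation}\label{eq:tailY}
\E_\mu\Psi(Y,\lambda)\le6N,\qquad \E_\mu\Psi^>(Y,\lambda)\le32\kappa,\qquad \sum_i\big(\sqrt{m_i}-\sqrt{\lambda_i}\big)^2\le B .
\end{equation}

The next lemma passes to independent counts at a cost that does not grow with $n$. Fix an index $j^*$ at which $p_j$ is largest.

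\begin{lemma}\label{lem:depoi}
The probability of any event determined by $(X_j)_{j\ne j^*}$ is at most $e\sqrt N$ times its probability when these counts are independent Poisson variables with means $\theta_j$.
\end{lemma}

\begin{lemma}\label{lem:round}
For $x\ge0$ and $\delta>0$ there is a random integer $k\ge1$ such that $|k\delta-\sqrt x|\le\delta$ and $\poi_x(y)\le e^{\delta^2}\,\E_k\,\poi_{(k\delta)^2}(y)$ for all $y\in\Z$.
\end{lemma}

We now compare $\lambda$ with a vector in which one block has been replaced by true parameters. Everything outside the block cancels. The permanent of an empty matrix is $1$.

\begin{lemma}[Replacement]\label{lem:replace}
Let $A,T\subseteq[N]$ have equal size, and let $F_i:\Z\to[0,\infty)$ for $i\in A$. Then
\[
\E_\mu\Big[\one\{\sigma(A)=T\}\prod_{i\in A}F_i(Y_i)\Big]\le e^B\,
\frac{\per\big(\poi_{\lambda_i}(X_j)F_i(X_j)\big)_{i\in A,\,j\in T}}{\per\big(\poi_{\theta_k}(X_j)\big)_{k,j\in T}} .
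\]
\end{lemma}
\begin{proof}
The denominator is almost surely positive, since its diagonal term is. Let $\Pi=\per(\poi_{\lambda_i}(X_j))_{i\notin A,\,j\notin T}$. The left side equals the numerator times $\Pi/\cL(\lambda)$. Let $x$ agree with $\lambda$ outside $A$ and list the values $(\theta_k)_{k\in T}$ on $A$. Keeping only the permutations that send $A$ to $T$, we get from \eqref{eq:max}
\[
e^B\cL(\lambda)\ge\cL(x)\ge\Pi\cdot\per\big(\poi_{\theta_k}(X_j)\big)_{k,j\in T}.\qedhere
\]
\end{proof}

The following lemma is the main step. It says that, on aggregate within a window, the count matched to $\lambda_i$ is distributed like a Poisson variable of mean $\lambda_i$. For a function $h(x,y)$ we write $\bar h(x)=\sum_y\poi_x(y)h(x,y)$.

\begin{lemma}[Local fit]\label{lem:fit}
Fix a center $\rho$ and cellwise weights $w\ge1$ satisfying {\rm(A2)}. Let $h(x,\cdot)$ be cellwise, vanish for $x$ outside the window, and satisfy $|h(x,y)|\le w(x)$. With high probability, every $e^{-\kappa}$-approximate PML distribution satisfies
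\[
\Big|\sum_i\big(\E_\mu h(\lambda_i,Y_i)-\bar h(\lambda_i)\big)\Big|\le C\sqrt{V\kappa}.
\]
\end{lemma}
\begin{proof}
Write $h_c$ and $w_c$ for the values of $h$ and $w$ on cell $c$. Put $\xi_i(y)=h(\lambda_i,y)-\bar h(\lambda_i)$ and $\delta=N^{-1/12}$. Fix $s\in\{\pm\sqrt{\kappa/V}\}$. It suffices to show that $s\sum_i\E_\mu\xi_i(Y_i)\le C\kappa$ with high probability. For real $R'\in[R+1,2R+1]$ define
\[
A_{R'}=\{i:|\sqrt{\lambda_i}-\rho|\le R'\},\qquad S_{R'}=\{j\ne j^*:|\sqrt{\theta_j}-\rho|\le R'\}.
\]
Then $\xi_i=0$ for $i\notin A_{R'}$. The sets $S_{R'}$ do not depend on the sample. They are nested, so at most $N$ of them are distinct.

\emph{Step 1: a finite family of tilted laws.}
A \emph{type} is a pair $(k,c)$, where $k\ge1$ is an integer, $c$ is a nonempty cell, $|c|\le2R+1$ and $|k\delta-\rho-c|\le2$. The set $\cT$ of types has size at most $CR/\delta\le CN^{5/6}$. For a type define
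\[
Q_{k,c}(y)=\poi_{(k\delta)^2}(y)\exp\Big(sh_c(y)-s\sum_{y'}\poi_{(k\delta)^2}(y')h_c(y')-\tfrac12s^2w_c^2\Big).
\]
Hoeffding's lemma gives $\sum_yQ_{k,c}(y)\le1$.

Let $i\in A_{2R+1}$ and $c=c(\lambda_i)$, and draw $k$ from Lemma~\ref{lem:round} with $x=\lambda_i$. Then $(k,c)\in\cT$. The Hellinger affinity of $\poi_{u^2}$ and $\poi_{v^2}$ is $e^{-(u-v)^2/2}$, so their $\ell_1$ distance is at most $2|u-v|$. Hence the means of $h_c$ under $\poi_{\lambda_i}$ and $\poi_{(k\delta)^2}$ differ by at most $2\delta w_c$. Since $2|s|\delta w_c\le\delta^2+s^2w_c^2$, we obtain
\begin{equation}\label{eq:dom}
\poi_{\lambda_i}(y)\,e^{s\xi_i(y)}\le e^{2\delta^2+2s^2w(\lambda_i)^2}\,\E_k\,Q_{k,c}(y)\qquad\text{for all }y .
\end{equation}
The product of these prefactors over any set of indices is at most $e^{2N\delta^2+2s^2V}\le e^{4\kappa}$.

\emph{Step 2: the good event.}
For $T\subseteq[N]\setminus\{j^*\}$ and a multiset $\mathbf t=\{t_1,\dots,t_{|T|}\}$ of types, let
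\[
E_{T,\mathbf t}=\frac{\per\big(Q_{t_l}(X_j)\big)_{l\le|T|,\,j\in T}}{\per\big(\poi_{\theta_k}(X_j)\big)_{k,j\in T}} .
\]
Suppose for a moment that the counts are independent Poisson variables. The ratio is symmetric in $(X_j)_{j\in T}$, so its mean can be computed under the symmetrized law of these counts. The mass function of that law is the denominator divided by $|T|!$. The mean is therefore at most
\[
\frac1{|T|!}\sum_{y\in\Z^T}\per\big(Q_{t_l}(y_j)\big)=\prod_l\sum_yQ_{t_l}(y)\le1 .
\]
There are at most $(N+1)^{|\cT|}$ multisets of a given size. Also, for every $S\subseteq[N]$,
\begin{equation}\label{eq:subsets}
\sum_{T\subseteq S}(N+1)^{-|S\setminus T|}\le\Big(1+\frac1{N+1}\Big)^N\le e .
\end{equation}
Markov's inequality, a union bound and Lemma~\ref{lem:depoi} now show that, for the actual counts, with high probability
\begin{equation}\label{eq:good}
E_{T,\mathbf t}\le e^\kappa(N+1)^{|\cT|+1+|S_{R'}\setminus T|}\qquad\text{for all }R',\text{ all }T\subseteq S_{R'}\text{ and all }\mathbf t .
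\end{equation}
From now on assume \eqref{eq:good} and $\Psi_X\le6N$. These events do not involve $q$, and the rest of the proof is deterministic.

\emph{Step 3: a boundary that few pairs cross.}
For a permutation $\sigma$ let
\[
A(\sigma)=A_{R'}\cap\sigma^{-1}(S_{R'}),\qquad T(\sigma)=\sigma(A(\sigma)),\qquad D(\sigma)=|A_{R'}\setminus A(\sigma)|+|S_{R'}\setminus T(\sigma)| .
\]
Apart from the pair with $\sigma(i)=j^*$, a pair $(i,\sigma(i))$ contributes to $D$ only when $R'$ lies between $|\sqrt{\lambda_i}-\rho|$ and $|\sqrt{\theta_{\sigma(i)}}-\rho|$, and it then contributes at most $1$. So the average of $\E_\mu D$ over $R'\in[R+1,2R+1]$ is at most
\[
1+\frac1R\,\E_\mu\sum_i\big|\sqrt{\lambda_i}-\sqrt{\theta_{\sigma(i)}}\big|
\le1+\frac{\sqrt{N\,\E_\mu\Psi(Y,\lambda)}+\sqrt{N\Psi_X}}{R}\le1+5N^{1/4}.
\]
Here we used the triangle inequality through $\sqrt{Y_i}$, followed by \eqref{eq:psi}, Cauchy--Schwarz and \eqref{eq:tailY}. Fix $R'$ with $\E_\mu D\le6N^{1/4}$.

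\emph{Step 4: summing over blocks.}
Let $A\subseteq A_{R'}$ and $T\subseteq S_{R'}$ have equal size. Apply Lemma~\ref{lem:replace} with $F_i=e^{s\xi_i}$, and bound each row of the numerator by \eqref{eq:dom}. The permanent is linear in each row, so
\[
\E_\mu\Big[\one\{\sigma(A)=T\}\,e^{s\sum_{i\in A}\xi_i(Y_i)}\Big]\le e^{B+4\kappa}\max_{\mathbf t}E_{T,\mathbf t}\le e^{6\kappa}(N+1)^{|\cT|+1+|S_{R'}\setminus T|}.
\]
Multiply by $(N+1)^{-2|A_{R'}\setminus A|-2|S_{R'}\setminus T|}$ and sum over $(A,T)$. On the left keep, for each $\sigma$, only the term $(A(\sigma),T(\sigma))$. On the right use \eqref{eq:subsets} twice. This gives
\[
\E_\mu\Big[(N+1)^{-2D(\sigma)}\,e^{s\sum_{i\in A(\sigma)}\xi_i(Y_i)}\Big]\le e^{2+6\kappa}(N+1)^{|\cT|+1}.
\]
By Jensen's inequality and $\kappa\ge N^{6/7}$,
\[
s\,\E_\mu\sum_{i\in A(\sigma)}\xi_i(Y_i)\le2+6\kappa+\big(|\cT|+1+2\E_\mu D\big)\log(N+1)\le C\kappa .
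\]
Finally, $\sum_{i\in A_{R'}\setminus A(\sigma)}|\xi_i(Y_i)|\le2\sqrt{VD(\sigma)}$ by (A2) and Cauchy--Schwarz. These indices therefore add at most $2\sqrt{\kappa\,\E_\mu D}\le C\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\ell_x$ is affine, $\bar r(x)=G(x)-\ell_x(x)$. Hence
\[
g(y)=G(x)+a(x)(y-x)+r(x,y)-\bar r(x).
\]
Apply this to both sides of the identity $\sum_i\E_\mu g(Y_i)=\sum_jg(X_j)$, with $x=\lambda_i$ on the left and $x=\theta_j$ on the right. The quantity to be bounded is then
\begin{equation}\label{eq:resid}
\sum_j\big(r(\theta_j,X_j)-\bar r(\theta_j)\big)-\sum_i\big(\E_\mu r(\lambda_i,Y_i)-\bar r(\lambda_i)\big).
\end{equation}

If $\psi(y,x)\le M$, then (A1) gives $|r(x,y)|\le2\Lambda Mw(x)$. For $x$ in the window, let $h(x,y)$ be $r(x,y)$ clipped to $[-2\Lambda Mw(x),2\Lambda Mw(x)]$. Outside the window let $h=0$. Then $h$ is cellwise, $|r-h|\le|r|$, and $r=h$ whenever $x$ is in the window and $\psi(y,x)\le M$. By (A1)--(A3) and Cauchy--Schwarz, all $x\in n\Delta_N$ and $y\in\Z^N$ satisfy
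\[
\sum_i|r-h|(x_i,y_i)\le2\Lambda M\sqrt{V\kappa}+\Lambda\Big(\sqrt{2V\Psi^>(y,x)}+\Psi^>(y,x)\Big).
\]
The mean of $\Psi^>$ is at most $32\kappa$ for $Y$ under $\mu$, and also for independent Poisson vectors with means $\lambda$ or $\theta$. Moreover $\Psi^>(X,\theta)\le32\kappa$ with high probability. Since $\kappa\le N\le V$, replacing $r$ by $h$ changes \eqref{eq:resid} by at most $C\Lambda M\sqrt{V\kappa}$.

After this replacement, Lemma~\ref{lem:fit} applied to $h/(2\Lambda M)$ bounds the second sum. In the first sum, the term $j^*$ has absolute value at most $4\Lambda M\sqrt V$. For independent Poisson counts, Hoeffding's inequality bounds the sum of the other terms by $2\Lambda M\sqrt{2V\kappa}$ in absolute value, except with probability $2e^{-\kappa}$. Lemma~\ref{lem:depoi} transfers this to $X$.
\end{proof}

\section{Applications of the General Framework}\label{sec:appl}
One construction provides the function $g$ for both applications. Its proof is in Appendix~\ref{app:deconv}.

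\begin{lemma}\label{lem:deconv}
Let $f:[0,\infty)\to\R$ be continuous with polynomial growth, and let $\Omega\ge1$. There is $g:\Z\to\R$, with transform $G(x)=\sum_y\poi_x(y)g(y)$, such that for every affine function $\ell$, every $u\ge0$ and every $y\in\Z$,
\begin{align}
|G(u^2)-f(u^2)|&\le C\sup_{v\ge0}\frac{|(f-\ell)(v^2)-(f-\ell)(u^2)|}{(1+\Omega|v-u|)^4},\label{eq:bias}\\
|g(y)-\ell(y)|&\le Ce^{\Omega^2}\sup_{v\ge0}\frac{|(f-\ell)(v^2)|}{(1+|v-\sqrt y|)^4}.\label{eq:coef}
\end{align}
\end{lemma}

We take $\Omega^2=\frac\alpha4\log N$. We call $N$ \emph{large} if $\Omega\ge1$ and $\sqrt M\le R/2$. This excludes only values $N\le C_\alpha$. In both applications $\Lambda=Ce^{\Omega^2}=CN^{\alpha/4}$, so the error in Theorem~\ref{thm:main} is at most
\begin{equation}\label{eq:err}
CN^{-\alpha/4}\log N\cdot\sqrt{VN}.
\end{equation}

\subsection{Entropy estimation}
\begin{proof}[Proof of Theorem~\ref{thm:entr}]
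Let $f(x)=x\log x$, so that $\sum_if(\lambda_i)-\sum_jf(\theta_j)=n(H(p)-H(q))$. If $\ell$ is the tangent to $f$ at $b^2>0$, then $f-\ell=\psi(\cdot,b^2)$. Take center $\rho=0$, put $b(x)=\lfloor\sqrt x\rfloor+1$, and let $\ell_x$ be the tangent at $b(x)^2$. For all real $y\ge0$,
\begin{equation}\label{eq:breg}
0\le(f-\ell_x)(y)=\psi(y,b(x)^2)\le6\big(1+\psi(y,x)\big).
\end{equation}
For $y\ge b(x)^2$ this holds because $\psi(y,\cdot)$ decreases on $[0,y]$. For $y<b(x)^2$, \eqref{eq:psi} gives $\psi(y,b(x)^2)\le3(\sqrt y-b(x))^2\le6+6(\sqrt y-\sqrt x)^2$.

With the linear terms of Definition~\ref{def:aff}, define $\Rem$ by
\begin{equation}\label{eq:decomp}
n\big(H(p)-H(q)\big)=\Rem+L_X-L_\mu .
\end{equation}

\emph{A crude bound on the remainder.}
Put $d(x,y)=(f-\ell_x)(y)-(f-\ell_x)(x)$, so that $f(y)=f(x)+a(x)(y-x)+d(x,y)$. The identity $\sum_i\E_\mu f(Y_i)=\sum_jf(X_j)$ gives $\Rem=\sum_jd(\theta_j,X_j)-\sum_i\E_\mu d(\lambda_i,Y_i)$. By \eqref{eq:breg} and \eqref{eq:tailY}, $|\Rem|\le C(N+\Psi_X)$. Hence \eqref{eq:tailX} yields
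\begin{equation}\label{eq:crude}
\E\,\Rem^4\le CN^4 .
\end{equation}

\emph{The remainder when $N$ is large and $n\le N^2$.}
Take $g$ from Lemma~\ref{lem:deconv}. For $u,v\ge0$ and $\omega>0$, \eqref{eq:psi} implies
\[
0\le\psi\big(v^2,(u+1/\omega)^2\big)\le5\,\omega^{-2}\,(1+\omega|v-u|)^3 .
\]
Using the tangent at $(u+1/\Omega)^2$ in \eqref{eq:bias}, we get $|G-f|\le C/\Omega^2$ on $[0,\infty)$. Using the tangent at $(\sqrt y+1)^2$ in \eqref{eq:coef}, we get $|g-f|\le Ce^{\Omega^2}$ on $\Z$. Together with \eqref{eq:breg}, this proves (A1) and (A2) for $w=1$, $V=N$ and $\Lambda=Ce^{\Omega^2}$. A vector in $n\Delta_N$ has at most $n/R^2\le\sqrt N$ coordinates outside the window. Each contributes at most $2\Lambda M$ to the sum in (A3), so (A3) holds too.

Theorem~\ref{thm:main} and \eqref{eq:err} now show that with high probability
\[
|\Rem|\le CN/\Omega^2+CN^{1-\alpha/4}\log N\le C_\alpha N/\log N .
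\]
On the exceptional event we use \eqref{eq:crude} and Cauchy--Schwarz, and conclude that $(\E\,\Rem^2)^{1/2}\le C_\alpha N/\log N$. If $n>N^2$ or $N$ is not large, we use \eqref{eq:crude} directly. In all cases
\begin{equation}\label{eq:rem}
(\E\,\Rem^2)^{1/2}\le C_\alpha\big(N/\log N+\sqrt n\big).
\end{equation}

\emph{The linear terms.}
Each of $X,\theta,m,\lambda$ sums to $n$. We may therefore replace the slope $a(x)=1+\log b(x)^2$ by $\tilde a(x)=\log(b(x)^2/(4n))$. For $x\le n$ we have $|\tilde a(x)|\le\min\{\log(4n/x),\log(4n)\}$. So every $p'\in\Delta_N$ satisfies
\[
\sum_jnp'_j\,\tilde a(np'_j)^2\le n\sum_jp'_j\log^2(4/p'_j)\le Cn\log^2N,
\]
where the terms with $p'_j<N^{-2}$ are bounded using $t\log^2(4/t)\le C\sqrt t$. This gives $\E L_X^2\le Cn\log^2N$.

With $\eta_i=|\sqrt{m_i}-\sqrt{\lambda_i}|$ we have $|m_i-\lambda_i|\le2\sqrt{\lambda_i}\,\eta_i+\eta_i^2$, and $\sum_i\eta_i^2\le B$ by \eqref{eq:tailY}. Hence
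\[
|L_\mu|\le C\sqrt{nB}\log N+B\log(4n).
\]
If $n\le N^2$, the last term is at most $C_\alpha N/\log N$, because $B\le N^{1-\alpha}$. If $n>N^2$, it is at most $\sqrt B\,n^{1/4}\log(4n)\le C\sqrt{nB}$. Substituting these bounds and \eqref{eq:rem} into \eqref{eq:decomp} proves the theorem.
\end{proof}

\subsection{Distance to Uniformity estimation}
\begin{proof}[Proof of Theorem~\ref{thm:dtu}]
For $\tau\ge0$ let
\[
J(\tau)=\sum_i(\lambda_i-\tau)_+-\sum_j(\theta_j-\tau)_+,\qquad J^*=\sup_{\tau\ge0}|J(\tau)| .
\]
Every $F\in\mathcal F$ is an affine function plus $\int(x-t)_+\,d\nu(t)$, where $\nu$ is a positive measure on $(0,1)$ of mass at most $2$. The affine part has the same sum over $p$ as over $q$. Thus $|\sum_iF(q_i)-\sum_jF(p_j)|\le2J^*/n$, and it suffices to prove
\begin{equation}\label{eq:goal}
\E(J^*)^2\le C_\alpha\,nN/\log N .
\end{equation}
Since $J^*\le n$, we may assume $n\ge N/\log N$.

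\emph{A crude bound.}
By \eqref{eq:tailY}, some permutation $\sigma$ has $\Psi(Y,\lambda)\le6N$. For this permutation, \eqref{eq:psi} gives $\sum_i(\sqrt{\lambda_i}-\sqrt{\theta_{\sigma(i)}})^2\le12N+2\Psi_X$. By Cauchy--Schwarz,
\begin{equation}\label{eq:crudeJ}
J^*\le\sum_i|\lambda_i-\theta_{\sigma(i)}|\le2\sqrt{n(12N+2\Psi_X)} .
\end{equation}
This proves \eqref{eq:goal} when $N$ is not large, so assume that it is large.

\emph{One threshold.}
Fix $\tau$, let $f(x)=(x-\tau)_+$, and take $g$ from Lemma~\ref{lem:deconv}. Choose
\[
\rho=\sqrt\tau,\qquad \ell_x(y)=(y-\tau)\one\{x\ge\tau\},\qquad w(x)=2+\rho+c(x).
\]
Both $\ell_x$ and $w(x)$ are cellwise. Since $1+\sqrt x\le w(x)\le2+\sqrt x$, (A2) holds with $V=2n+8N\le Cn\log N$. For $u=\sqrt x$, $v\ge0$ and $d=|v-u|$,
\begin{equation}\label{eq:hinge}
0\le(f-\ell_x)(v^2)\le d(2u+d)\,\one\{d\ge|u-\rho|\}.
\end{equation}
By \eqref{eq:bias}, $|G(x)-f(x)|\le C(\sqrt x/\Omega+1/\Omega^2)$. Summed over the coordinates of any vector in $n\Delta_N$, this is at most $C(\sqrt{nN}/\Omega+N/\Omega^2)\le C_\alpha\sqrt{nN/\log N}$.

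By \eqref{eq:psi}, $d\le(1+\sqrt{\psi(y,x)})(1+|v-\sqrt y|)$. So \eqref{eq:coef} and \eqref{eq:hinge} give (A1) with $\Lambda=Ce^{\Omega^2}$.

To check (A3), let $x$ lie outside the window and let $\psi(y,x)\le M$. Then $|u-\rho|\ge R$ and $|\sqrt y-u|\le R/2$. Only points $v$ with $d\ge R$ contribute to the supremum in \eqref{eq:coef}, and they satisfy $|v-\sqrt y|\ge d/2$. Hence $|r(x,y)|\le Ce^{\Omega^2}w(x)/R^2$. The sum in (A3) is then at most $Ce^{\Omega^2}\sqrt{NV}/R^2\le\Lambda\sqrt V$, after enlarging the constant in $\Lambda$ if needed.

The term $L_X$ is a centered binomial variable, so $|L_X|\le\sqrt{n\kappa}$ with high probability by Hoeffding's inequality. By \eqref{eq:tailY}, $|L_\mu|\le\sum_i|m_i-\lambda_i|\le2\sqrt{n\kappa}$. Theorem~\ref{thm:main} and \eqref{eq:err} now show that, for each fixed $\tau$, with high probability
\begin{equation}\label{eq:onetau}
|J(\tau)|\le C_\alpha\sqrt{nN/\log N}.
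\end{equation}

\emph{All thresholds.}
Let $I$ be the set of $\tau\ge0$ within distance $10\sqrt{nN}$ of some $\theta_j$. It has a $(\sqrt n/N)$-net with at most $CN^{5/2}$ points, chosen independently of the sample. Except with probability $CN^3e^{-\kappa}$, we have $\Psi_X\le6N$ and \eqref{eq:onetau} holds at every net point.

On this event, \eqref{eq:crudeJ} gives $|\lambda_i-\theta_{\sigma(i)}|\le10\sqrt{nN}$ for all $i$. The function $\tau\mapsto(\lambda_i-\tau)_+-(\theta_{\sigma(i)}-\tau)_+$ is $1$-Lipschitz and varies only between $\lambda_i$ and $\theta_{\sigma(i)}$. So $J$ is $N$-Lipschitz and locally constant outside $I$. It follows that $J^*=\sup_I|J|\le C_\alpha\sqrt{nN/\log N}+\sqrt n$.

By \eqref{eq:crudeJ}, \eqref{eq:tailX} and Cauchy--Schwarz, the exceptional event contributes at most $CnN(N^3e^{-\kappa})^{1/2}$ to $\E(J^*)^2$. This proves \eqref{eq:goal}. Distance to uniformity is the case $F(x)=|x-1/N|$.
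\end{proof}

\begin{thebibliography}{ADJOS13}
\bibitem[ADJOS13]{ADJOS13} J.~Acharya, H.~Das, A.~Jafarpour, A.~Orlitsky and A.~T. Suresh. Tight bounds for universal compression of large alphabets. In \emph{ISIT}, 2013.
\bibitem[ADOS17]{ADOS17} J.~Acharya, H.~Das, A.~Orlitsky and A.~T. Suresh. A unified maximum likelihood approach for estimating symmetric properties of discrete distributions. In \emph{ICML}, 2017.
\bibitem[CJSS22]{CJSS22} M.~Charikar, Z.~Jiang, K.~Shiragur and A.~Sidford. On the efficient implementation of high accuracy optimality of profile maximum likelihood. In \emph{NeurIPS}, 2022.
\bibitem[CL11]{CL11} T.~T. Cai and M.~G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Annals of Statistics}, 39(2), 2011.
\bibitem[CSS19]{CSS19} M.~Charikar, K.~Shiragur and A.~Sidford. A general framework for symmetric property estimation. In \emph{NeurIPS}, 2019. arXiv:2003.00844.
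\bibitem[Han21]{Han21} Y.~Han. On the high accuracy limitation of adaptive property estimation. In \emph{AISTATS}, 2021. arXiv:2008.11964.
\bibitem[HJW18]{HJW18} Y.~Han, J.~Jiao and T.~Weissman. Local moment matching: A unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance. In \emph{COLT}, 2018.
\bibitem[HMQ26]{HMQ26} Y.~Han, U.~Mart\'inez Le\'on and J.~Qian. Local statistical adaptation of the nonparametric maximum likelihood estimator in mixture models. arXiv:2612.29396, 2026.
\bibitem[HO19]{HO19} Y.~Hao and A.~Orlitsky. The broad optimality of profile maximum likelihood. In \emph{NeurIPS}, 2019.
\bibitem[HS21]{HS21} Y.~Han and K.~Shiragur. On the competitive analysis and high accuracy optimality of profile maximum likelihood. In \emph{SODA}, 2021. arXiv:2004.03166.
\bibitem[JHW18]{JHW18} J.~Jiao, Y.~Han and T.~Weissman. Minimax estimation of the $L_1$ distance. \emph{IEEE Transactions on Information Theory}, 64(10), 2018. arXiv:1705.00807.
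\bibitem[JVHW15]{JVHW15} J.~Jiao, K.~Venkat, Y.~Han and T.~Weissman. Minimax estimation of functionals of discrete distributions. \emph{IEEE Transactions on Information Theory}, 61(5), 2015.
\bibitem[MY25]{MY25} Y.~Ma and P.~Yang. Nonparametric inference on unlabeled histograms. arXiv:2511.05077, 2025.
\bibitem[OSSVZ04]{OSSVZ04} A.~Orlitsky, Sajama, N.~P. Santhanam, K.~Viswanathan and J.~Zhang. Algorithms for modeling distributions over large alphabets. In \emph{ISIT}, 2004.
\bibitem[OSVZ04]{OSVZ04} A.~Orlitsky, N.~P. Santhanam, K.~Viswanathan and J.~Zhang. On modeling profiles instead of values. In \emph{UAI}, 2004.
\bibitem[SC90]{SC90} L.~A. Stefanski and R.~J. Carroll. Deconvoluting kernel density estimators. \emph{Statistics}, 21(2), 1990.
\bibitem[VV11]{VV11} G.~Valiant and P.~Valiant. The power of linear estimators. In \emph{FOCS}, 2011.
\bibitem[WY16]{WY16} Y.~Wu and P.~Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Transactions on Information Theory}, 62(6), 2016.
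\end{thebibliography}

\appendix
\section{Lower Bound for Distance to Uniformity}\label{app:lower}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $\gamma\in(0,1]$ and $\zeta\in[-1,1]^{\lfloor N/2\rfloor}$, give the symbols $2i-1$ and $2i$ the probabilities $(1\pm\gamma\zeta_i)/N$. If $N$ is odd, give the last symbol probability $1/N$. Then $U(p)=\frac{2\gamma}N\sum_i|\zeta_i|$.

First take $\gamma=1/(2\sqrt n)$ and compare $\zeta=(1,\dots,1)$ with $\zeta=0$. The Kullback--Leibler divergence between the two laws of the sample is at most $n\gamma^2=1/4$, and the values of $U$ differ by at least $2\gamma/3$. Le Cam's two-point method gives risk at least $1/(Cn)$. We may therefore assume that $N$ exceeds any given absolute constant.

For such $N$ and $N/\log N\le n\le N^2$, the bound $N/(Cn\log N)$ is \cite[Theorem 3]{JHW18} with a uniform reference distribution. That theorem uses a Poisson sample size. Applying it with mean $2n$ gives the bound for exactly $n$ samples, up to a negligible additive term $4e^{-n/4}$.

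Now let $n>N^2$, and let $K$ be an even integer in $[\log N+5,\log N+7]$. By \cite[Lemma 1]{CL11} and Bernstein's theorem on polynomial approximation of $|t|$, there are probability measures $\nu_0,\nu_1$ on $[-1,1]$ whose first $K$ moments agree and for which $\int|t|\,d\nu_1-\int|t|\,d\nu_0\ge1/(CK)$. Set $\gamma^2=NK/(2e^3n)\le1$. Define two priors by drawing the $\zeta_i$ independently from $\nu_0$ or from $\nu_1$.

Condition on which pair each sample falls in. The law of this information does not depend on $\zeta$. If pair $i$ receives $n_i$ samples, their signs $s\in\{\pm1\}^{n_i}$ have density $\E\prod_l(1+\gamma\zeta_is_l)$ relative to the uniform law, and different pairs are independent. By Parseval's identity, the total variation distance between the two laws of these signs is at most $(\sum_{k>K}\binom{n_i}k\gamma^{2k})^{1/2}$. For $k>K$,
\[
\E\binom{n_i}k\gamma^{2k}\le\frac{(2n\gamma^2/N)^k}{k!}=\frac{(K/e^3)^k}{k!}\le e^{-2k}.
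\]
Summing over pairs and using Jensen's inequality, the two laws of the whole sample are within total variation distance $Ne^{-K}\le e^{-5}$.

The prior means of $U$ differ by at least $\gamma/(CK)$, while each prior standard deviation is at most $2\gamma/\sqrt N$. By Chebyshev's inequality, an estimator whose risk is a sufficiently small multiple of $\gamma^2/K^2$ would distinguish the priors with both error probabilities below $1/4$. This is impossible, so the risk is at least $\gamma^2/(CK^2)\ge N/(Cn\log N)$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:analysis}}\label{app:analysis}
\begin{proof}[Proof of Lemma~\ref{lem:tail}]
If $x_i=0$, letting $z_i\to\infty$ shows that $Z_i=0$ almost surely, so such coordinates can be ignored. For a scalar $x>0$ write $e_z(y)=z^ye^{-x(z-1)}$. Note that $e_{y/x}(y)=e^{\psi(y,x)}$ and $e_1=1$.

For an integer $k\ge1$, let $y_k^+$ be the least integer above $x$ with $\psi(y_k^+,x)\ge k$. Let $y_k^-$ be the greatest nonnegative integer below $x$ with this property. Put $z_k^\pm=y_k^\pm/x$, and put $z_k^-=1$ if $y_k^-$ does not exist. The function $e_z$ is nondecreasing for $z\ge1$ and nonincreasing for $z\le1$. Hence $\one\{\psi(y,x)\ge k\}\le e^{-k}(e_{z_k^+}(y)+e_{z_k^-}(y))$, and
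\[
e^{\psi(y,x)/2}\le e^{1/2}+\sum_{k\ge1}e^{(1-k)/2}\big(e_{z_k^+}(y)+e_{z_k^-}(y)\big).
\]
The right side is a positive combination of functions $e_z$ with total coefficient below $7$. Multiplying these bounds over the coordinates and applying the hypothesis term by term gives the first claim.

Since $e^{-M/4}=1/N$, we have $\exp(\frac14\psi\one\{\psi>M\})\le1+e^{\psi/2}/N$. The same argument then gives the second claim, with the factor $(1+7/N)^N\le e^7$. For the third claim, take $z_i=\E Z_i/x_i$ and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:depoi}]
The law of $X$ is that of independent Poisson variables with means $\theta_j$, conditioned on their sum being $n$. So the density of $(X_j)_{j\ne j^*}$ relative to the independent law is at most $\max_y\poi_{\theta_{j^*}}(y)/\poi_n(n)$. Fourier inversion gives
\[
\poi_x(y)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-x(1-\cos t)}\,dt\le x^{-1/2},
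\]
and Stirling's formula gives $\poi_n(n)\ge1/(e\sqrt n)$. The claim follows from $\theta_{j^*}\ge n/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
If $x<\delta^2$, take $k=1$ and note that $\poi_x(y)\le\delta^{2y}/y!=e^{\delta^2}\poi_{\delta^2}(y)$. Otherwise let $l=\lfloor\sqrt x/\delta\rfloor$, $x_0=(l\delta)^2$ and $x_1=((l+1)\delta)^2$. Write $x=x_0^tx_1^{1-t}$ with $t\in[0,1]$, and put $\eta=tx_0+(1-t)x_1-x$. By the weighted AM--GM inequality,
\[
\poi_x=e^{\eta}\,\poi_{x_0}^t\,\poi_{x_1}^{1-t}\le e^\eta\big(t\,\poi_{x_0}+(1-t)\,\poi_{x_1}\big).
\]
Two more uses of AM--GM give $x+(1-t)x_0+tx_1\ge x_0^tx_1^{1-t}+x_0^{1-t}x_1^t\ge2\sqrt{x_0x_1}$. This rearranges to $\eta\le(\sqrt{x_1}-\sqrt{x_0})^2=\delta^2$. Take $k=l$ with probability $t$ and $k=l+1$ otherwise.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:appl}}\label{app:deconv}
\begin{proof}[Proof of Lemma~\ref{lem:deconv}]
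Let $W_y$ be the square root of a Gamma variable with shape $y+\frac12$ and scale $1$. Then $\E W_y^2=y+\frac12$. Also $\E|W_y-\sqrt y|^4\le C$. For $y\ge1$ this follows from $|W_y-\sqrt y|\le|W_y^2-y|/\sqrt y$, and for $y=0$ it is immediate.

We use the classical representation of a noncentral chi-square law as a Poisson mixture. If $y$ is drawn from $\poi_{u^2}$, then $W_y$ has the law of $|u+Z|$, where $Z$ is centered Gaussian with variance $\frac12$. Indeed, the squares of both variables have Laplace transform $(1+s)^{-1/2}\exp(-u^2s/(1+s))$.

Fix a smooth even real function $\chi$ that is supported in $[-1,1]$ and equals $1$ near $0$. Let $K$ and $\tilde K$ be the real even Schwartz functions with Fourier transforms $\chi(\omega/\Omega)$ and $\chi(\omega/\Omega)e^{\omega^2/4}$. The convolution of $\tilde K$ with the density of $Z$ is $K$. Both kernels have integral $1$ and first moment $0$. Their second moments are $0$ and $-\frac12$ respectively. Moreover,
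\begin{equation}\label{eq:kernel}
\int(1+\Omega|t|)^4|K(t)|\,dt\le C,\qquad \int(1+|t|)^4|\tilde K(t)|\,dt\le C\Omega^7e^{\Omega^2/4}\le Ce^{\Omega^2}.
\end{equation}
The first bound follows by scaling. For the second, bound $\sup_t(1+t^6)|\tilde K(t)|$ by the $L^1$ norms of the Fourier transform and of its sixth derivative.

Define
\[
g(y)=\E\int f\big((W_y+t)^2\big)\tilde K(t)\,dt .
\]
The integral is an even function of $W_y$. By the mixture representation and Fubini's theorem,
\[
G(u^2)=\E\int f\big((u+Z+t)^2\big)\tilde K(t)\,dt=\int f\big((u+t)^2\big)K(t)\,dt .
\]
The moment identities show that both maps $f\mapsto g$ and $f\mapsto G$ fix every affine function. Therefore
\begin{align*}
G(u^2)-f(u^2)&=\int\big[(f-\ell)\big((u+t)^2\big)-(f-\ell)(u^2)\big]K(t)\,dt,\\
g(y)-\ell(y)&=\E\int(f-\ell)\big((W_y+t)^2\big)\tilde K(t)\,dt .
\end{align*}
In the first line, $v=|u+t|$ satisfies $|v-u|\le|t|$. In the second, $v=|W_y+t|$ satisfies $1+|v-\sqrt y|\le(1+|W_y-\sqrt y|)(1+|t|)$. Now \eqref{eq:bias} and \eqref{eq:coef} follow from \eqref{eq:kernel} and the fourth moment bound on $W_y-\sqrt y$.
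\end{proof}

\end{document}
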